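\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}^2}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\Ptd}{\widetilde{P}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An asymptotic formula for the entropy of Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topological entropy of every $PSL(n,\R)$ Hitchin representation, up to a factor depending only on $n$ and the genus, from the coordinates of the embedded pairs of pants. We also prove an asymptotic formula with a uniform error term. Along Zhang's internal sequences, for every $n$, lengths grow linearly in the internal parameters and the entropy is $(\log \Ds-\log\log \Ds+O(1))/\Ds$, where $\Ds$ is an explicit piecewise linear function of the coordinates. We also allow the boundary invariants to degenerate, and find exactly how fast the boundary curves may shrink while the entropy still tends to $0$.
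\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus $g\geq 2$ with fundamental group $\Gamma$, and $Hit_n(S)$ is the Hitchin component of representations of $\Gamma$ into $PSL(n,\R)$. Write $\lambda=(\lambda_1\geq\dots\geq\lambda_n)$ for the Jordan projection. Each $\rho$ in $Hit_n(S)$ has a length function $l_\rho(X)=\lambda_1(\rho(X))-\lambda_n(\rho(X))$ and a topological entropy
\[\htop(\rho)=\limsup_{T\to\infty}\frac1T\log\#\{[X]\in[\Gamma]:l_\rho(X)\leq T\}.\]

Fix a pants decomposition $\Pc$ of $S$. Starting from the work of Fock--Goncharov \cite{FG} and Bonahon--Dreyer \cite{BD}, Zhang \cite{Z2} parameterized $Hit_n(S)$ by a boundary invariant and $n-1$ gluing parameters for each curve of $\Pc$, and $(n-1)(n-2)$ internal parameters for each pair of pants. He called a sequence \emph{internal} if all the gaps $\lambda_i-\lambda_{i+1}$ of the curves of $\Pc$ stay between two positive constants, while the internal parameters of each pair of pants diverge. Let $\Theta(\rho)$ be the least length of a closed curve that is not a multiple of a curve of $\Pc$. The main theorem of \cite{Z2}, which extends the case $n=3$ from \cite{Z1}, says that $\Theta\to\infty$ and $\htop\to0$ along internal sequences.

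We find the rates in both limits, weaken the hypothesis on the boundary invariants, and then give a version with no hypothesis at all.

\begin{notation}\label{not}
A \emph{pair of pants} $P$ is always embedded and incompressible in $S$. Let $I_P$ be the largest absolute value of an internal parameter of $P$. Let $l_P$ and $L_P$ be the smallest and the largest length of a boundary curve of $P$, and put $R_P=1+I_P+L_P$.

Up to isotopy, $P$ contains six essential simple arcs, which we call the \emph{arcs} of $P$. Three are \emph{seams}, which join different boundary components, and three are \emph{loops}. For an arc $e$, let $l_e$ be the geometric mean of the lengths of the curves at its two ends. Definition \ref{tropical} attaches to $e$ an explicit piecewise linear function $\Ds_e$ of the coordinates of $P$.

Unless we say otherwise, the constants in $\asymp$ and $O(\cdot)$ depend only on $n$ and $g$.
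\end{notation}

\begin{thm}\label{main}
There is $\epsilon=\epsilon(n,g)>0$ with the following property. Consider the representations $\rho$ in $Hit_n(S)$ such that $1+L_P\leq\epsilon I_P$ for all pairs of pants $P$ of $\Pc$. Below, $P$ ranges over these pairs of pants and $e$ over their arcs.
\begin{enumerate}
\item $\Theta(\rho)\asymp\min_PI_P$.
\item $\displaystyle\htop(\rho)\asymp\max_P\min\Big\{1,\frac{\log(I_P/l_P)}{I_P}\Big\}$. In particular, $\htop\to0$ along a sequence of such representations if and only if $I_P\to\infty$ and $|\log l_P|=o(I_P)$ for all $P$.
\item Along a sequence with $1+L_P+|\log l_P|=o(I_P)$ for all $P$,
\[\htop\sim\max_e\frac{\log(\Ds_e/l_e)}{\Ds_e}.\]
\item Suppose that $I_P\to\infty$ for all $P$, and that the lengths of the curves of $\Pc$ stay in a compact set $J\subset(0,\infty)$. (This holds for every internal sequence.) Then
\[\htop=\frac{\log\Ds-\log\log\Ds+O_J(1)}{\Ds},\qquad\text{where }\ \Ds=\min_e\Ds_e\asymp\min_PI_P.\]
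\end{enumerate}
\end{thm}

The gluing parameters are arbitrary, and no lower bound on the individual gaps is needed. The boundary lengths may grow linearly in $I_P$. They may also shrink at any subexponential rate, and by (2) this threshold is exact. The constant $\epsilon$ cannot be taken large: for $n\geq3$, a Fuchsian representation whose pants curves all have length $t\geq1$ has $I_P\asymp L_P\asymp t$ and entropy $1/(n-1)$.

To remove the hypothesis, we let the pair of pants vary. Put $k=3n^2+4$. Given an arc $e$ of any pair of pants, let $\gamma_e$ be the closed curve that winds $k$ times around one end of $e$ and $-k$ times around the other (see Section \ref{pants}). Define $D_e$ and $s_e>0$ by
\begin{equation}\label{se}
D_e=\tfrac12l_\rho(\gamma_e),\qquad s_e\,l_e\exp(s_eD_e)=1.
\end{equation}
Thus $s_e=W(D_e/l_e)/D_e$, where $W$ is the Lambert function. We will see that $D_e=\Ds_e+O(1+L_P)$. Let $H=\min\{1,\sup_es_e\}$, where $e$ ranges over the arcs of all pairs of pants in $S$. Let $K$ be the least length of a non-peripheral curve in a pair of pants.

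\begin{thm}\label{global}
For every $\rho$ in $Hit_n(S)$,
\begin{equation}\label{formula}
\htop(\rho)=H+O\Big(H^2+\frac{\log(2+HK)}{K}\Big).
\end{equation}
Moreover, with $P$ ranging over all pairs of pants in $S$,
\[\htop(\rho)\asymp H\asymp\sup_P\min\Big\{1,\frac{\log(2+R_P/l_P)}{R_P}\Big\}.\]
\end{thm}

So $\htop\sim H$ whenever $H\to0$ and $HK\to\infty$. In the two remaining regimes the entropy is comparable to $1$ or to $1/K$, and there we do not identify the constant. Formula (\ref{formula}) is proved for a class of geodesic currents that includes those of maximal representations, and of all positive representations in the sense of Guichard--Wienhard (Proposition \ref{tame} and Theorem \ref{current formula}).

The same generality gives the rate of decay of the critical exponent $h_M$ of $\rho$ on the Riemannian symmetric space $M$. Equip the Cartan subspace $\mathfrak a$ with the Euclidean norm induced by $M$.

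\begin{cor}\label{exponent}
Define $\gamma_e$ using $k=3\cdot4^n+1$. Let $\Delta$ be the distance from $0$ to the convex hull of the vectors $v_e=\frac14\big(\lambda(\rho(\gamma_e))+\lambda(\rho(\gamma_e^{-1}))\big)$, where $e$ ranges over the arcs of the pairs of pants of $\Pc$. Along any sequence as in (4) of Theorem \ref{main},
\[h_M=\frac{\log\Delta-\log\log\Delta+O_J(1)}{\Delta}.\]
\end{cor}

The closest earlier work is by Martone--Zhang \cite{MZ}, who realized these length functions by geodesic currents. They bounded the product of the entropy and the panted systole from below by a constant, and from above in terms of the logarithm of the ratio of the panted systole to the systole. This characterizes vanishing entropy when the systole is bounded below. The two bounds differ by an unbounded factor along internal sequences, and they are not expressed in coordinates. Lejtreger--Lema \cite{LL} found entropy asymptotics for strongly separated representations of free groups, such as convex projective pairs of pants with fixed triple ratios and long boundary curves. That regime is opposite to the one in Theorem \ref{main}.

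The proof has three steps. In Section \ref{currents} we use the Cayley--Hamilton theorem to show that the current gives uniformly bounded mass to the geodesics that wind many times around a curve. Each simple closed curve therefore has a collar, independent of $\rho$, whose boundary is hardly longer than the curve, and $D_e$ measures the distance between two such collars. In Section \ref{coordinates} we compute $D_e$ in coordinates. Here we use the snake moves of \cite{FG}; the sums that appear are the potentials of Goncharov--Shen \cite{GS} (see also \cite{HS}). In Section \ref{entropy} we count orbit points according to the collars that a geodesic visits. Outside the collars we adapt the minimal systems of loops used by Sabourau \cite{Sab}. Section \ref{degeneration} deduces Theorem \ref{main} and Corollary \ref{exponent}.

\section{Currents and collars}\label{currents}

\subsection{Geodesic currents}

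Fix a hyperbolic metric on $S$, and identify the universal cover with $\Hb$. The words geodesic, segment, axis and convex refer to this metric. A \emph{geodesic current} is a $\Gamma$-invariant Radon measure $\mu$ on the unoriented geodesics of $\Hb$. We only consider currents with full support and no atoms.

The geodesics through a point $x$ then form a null set. Indeed, by Poincar\'e recurrence almost every one of them contains a second point of $\Gamma x$, and only countably many do. The geodesics that end at a fixed point of some $A\neq1$ also form a null set, because their $\langle A\rangle$-translates accumulate at the axis of $A$.

As in \cite{BIPP}, let $d(x,y)$ be the mass of the geodesics that meet the segment $[x,y]$. This is a continuous, proper, $\Gamma$-invariant metric, and full support gives
\begin{equation}\label{strict}
d(x,z)=d(x,y)+d(y,z)\iff y\in[x,z].
\end{equation}
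Lengths and distances refer to $d$ unless we call them hyperbolic. For $A\neq1$, the minimum $l(A)$ of $d(x,Ax)$ is attained on the axis, and is the intersection number of $\mu$ with $A$.

Let $h$ be the critical exponent of $\sum_{X\in\Gamma}e^{-sd(o,Xo)}$. It is also the growth rate of the number of conjugacy classes with $l\leq T$, for the usual reasons. A class has at least one and at most $O_\mu(1+l)$ representatives whose axis meets a large fixed ball. For these, $d(o,Xo)-l(X)$ is bounded. Finally, any element becomes such a representative after multiplication by a member of a fixed finite set.

Let $\rho:\Gamma\to PGL(N,\R)$ be projective Anosov, with limit maps $\xi^1$ and $\xi^{N-1}$. For $x$ in $\partial\Hb$, choose an endomorphism $E_x$ with image $\xi^1(x)$ and kernel $\xi^{N-1}(x)$. Then $\langle x,y\rangle:=|\tr(E_xE_y)|$ is positive for $x\neq y$. We call $\rho$ \emph{positively ratioed} if
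\begin{equation}\label{box}
\frac12\log\frac{\langle x,z\rangle\langle y,w\rangle}{\langle x,w\rangle\langle y,z\rangle}>0
\end{equation}
for all distinct $x,y,z,w$ in cyclic order. In that case there is a current which gives the box $[x,y]\times[z,w]$ the mass (\ref{box}), and for which $l=\lambda_1\circ\rho-\lambda_N\circ\rho$ \cite[Theorem 1.1 and Appendix A]{MZ}. It has full support and no atoms. Hitchin representations and their exterior powers are positively ratioed \cite{MZ}. So are positive representations, composed with the linear representations attached to the relevant fundamental weights \cite[Theorem A]{BGLPW}.

\subsection{Winding}

For $A\neq1$, let $\pi_A$ be the hyperbolic nearest point projection to the axis of $A$, with the axis parameterized so that $\pi_A(Ax)=\pi_A(x)+1$. The \emph{$A$-span} of a connected set is the length of its image under $\pi_A$. Consider the geodesics that are disjoint from the axis and have $A$-span at least $t$. Let $\nu_A(t)$ be their mass modulo $\langle A\rangle$.

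\begin{definition}
Let $m\geq2$ be an integer. The current $\mu$ is \emph{$m$-tame} if $h\leq m$ and $\nu_A(m)\leq m$ for all $A\neq1$.
\end{definition}

Tameness persists when $m$ increases. It also persists under convex combinations, since $\nu_A$ and $d$ are linear in $\mu$ and the exponential is convex.

\begin{prop}\label{tame}
The current of a positively ratioed representation into $PGL(N,\R)$ is $(N^2+1)$-tame.
\end{prop}

\begin{proof}
Put $m=N^2+1$. Let $a^+$ be the attracting point of $A$, let $x_0\in\partial\Hb$ be a point not fixed by $A$, and let $x_j=A^jx_0$. We may take $E_{x_j}=\rho(A)^jE_{x_0}\rho(A)^{-j}$. Then $\langle x_1,a^+\rangle=e^{-l(A)}\langle x_0,a^+\rangle$. With $f(j)=e^{-jl(A)}\tr(E_{x_0}E_{x_j})$, we get
\[\mu\big([x_0,x_1]\times[x_j,a^+]\big)=\frac12\log\Big|\frac{f(j)}{f(j-1)}\Big|\qquad(j\geq2).\]
In particular $|f(1)|\leq|f(2)|\leq\cdots$.

The operator $e^{-l(A)}\mathrm{Ad}(\rho(A))$ acts on a space of dimension $N^2$, and its eigenvalues have modulus at most $1$. The Cayley--Hamilton theorem gives
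\[|f(m)|\leq\sum_{i=1}^{N^2}\binom{N^2}{i}|f(m-i)|\leq2^{N^2}|f(m-1)|.\]
On the side of the axis containing $x_0$, every geodesic of finite $A$-span at least $m$ has a translate in $[x_0,x_1]\times[x_m,a^+]$. Adding up the two sides gives $\nu_A(m)\leq N^2\log2\leq m$.

The group $\rho(\Gamma)$ is discrete, and the set $\{\log(\|Y\|\|Y^{-1}\|)\leq T\}$ has Haar measure $O(e^{N^2T})$. As $\rho$ is Anosov, every conjugacy class has a representative $X$ with $\log(\|\rho(X)\|\|\rho(X)^{-1}\|)\leq l(X)+O_\rho(1)$. Hence $h\leq N^2$.
\end{proof}

{\bf From now on $\mu$ is $m$-tame, $k=3m+1$, and constants depend only on $m$ and $g$.} For the length function $l_\rho$ of a Hitchin representation we take $m=n^2+1$. Since $\nu_{A^q}(m)=q\,\nu_A(qm)$ for integers $q\geq1$, we have
\begin{equation}\label{tail}
\nu_A(t)\leq 2m^2/t\qquad(t\geq m).
\end{equation}

\subsection{Collars}

Let $A$ be primitive, with hyperbolic translation length $t_A$. Its \emph{collar} $\Nc_A$ is the closed hyperbolic $r$-neighborhood of its axis, where $\sinh(r)\sinh(mt_A/2)=1$. This is a convex set, and the geodesics tangent to it have $A$-span exactly $m$. We use four elementary facts.

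\begin{itemize}
\item[(C1)] A geodesic that meets $\Nc_A$ but not the axis has $A$-span at least $m$.
\item[(C2)] A convex set that misses the interior of $\Nc_A$ has $A$-span at most $m$. Indeed, a geodesic separates it from that interior.
\item[(C3)] A chord of $\Nc_A$ with both ends on one boundary line, and with $A$-span at least $1$, meets its image under $A$. Hence its length is at least $l(A)$.
\item[(C4)] The lifts of a family of disjoint simple closed geodesics have pairwise disjoint collars. This follows from the classical collar lemma \cite[Theorem 4.1.1]{Bus}, as $m\geq2$.
\end{itemize}

\begin{lem}\label{collar}
Let $A$ be primitive and let $j\geq1$.
\begin{enumerate}
\item For every $x$, the distance $d(x,A^jx)$ is strictly increasing in $j$.
\item If $x\in\Nc_A$, then $d(x,A^jx)\leq j\,l(A)+C\log(2j)$.
\item If $x,y\in\Nc_A$ lie on one equidistant line of the axis and $|\pi_A(x)-\pi_A(y)|\leq1$, then $d(x,y)\leq l(A)+2m$.
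\end{enumerate}
\end{lem}

\begin{proof}
Consider the equidistant line through $x$. The geodesics that cross the axis have mass $l(A)$ modulo $\langle A\rangle$, and each crosses this line once. Almost every other geodesic $\zeta$ misses the line or cuts a bounded interval off it. Let $n_\zeta$ be the number of points of $\langle A\rangle x$ that are cut off. Then $\zeta$ separates $A^ix$ from $A^{i+j}x$ for exactly $2\min\{j,n_\zeta\}$ integers $i$. Integrating modulo $\langle A\rangle$,
\[d(x,A^jx)=j\,l(A)+2\int\min\{j,n_\zeta\}\,d\mu(\zeta).\]
This proves (1). If $x\in\Nc_A$ and $n_\zeta\geq i\geq1$, then $\zeta$ has $A$-span at least $\max\{m,i-1\}$, by (C1). So the integral is at most $\sum_{i=1}^j\nu_A(\max\{m,i-1\})$, and (\ref{tail}) gives (2). In the same way, the geodesics meeting one period of the line have mass at most $l(A)+2\nu_A(m)$. This gives (3).
\end{proof}

\subsection{Arcs in pairs of pants}\label{pants}

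Realize a pair of pants $P$ with geodesic boundary; two boundary components may then coincide in $S$. Let $\Ptd\subset\Hb$ be a lift of $P$. An arc $e$ of $P$ lifts to an arc joining two boundary geodesics of $\Ptd$. Let $A_e$ and $B_e$ generate their stabilizers, oriented so that $\Ptd$ is on the left. Put
\[\gamma_e=A_e^kB_e^{-k},\qquad D_e=\tfrac12l(\gamma_e),\qquad l_e=\sqrt{l(A_e)l(B_e)},\qquad\Delta_e=d(\Nc_{A_e},\Nc_{B_e}),\]
and define $s_e$ by (\ref{se}). Let $K_P$ be the least length of a non-peripheral closed curve in $P$. Set $K=\min_PK_P$ and $H=\min\{1,\sup_es_e\}$, as in the introduction.

\begin{lem}\label{spine}
For every $P$ and every arc $e$ of $P$,
\[K_P\geq c,\qquad h\geq c/K_P,\qquad L_P\leq4K_P,\qquad K_P/2\leq D_e\leq CK_P.\]
\end{lem}

\begin{proof}
A closed geodesic realizing $K_P$ meets every seam, so it separates the three boundary components from each other. A minimal connected subgraph of it with this property has three faces and no vertex of valence one. It is therefore a spine of $P$, namely a theta graph, a rose or a dumbbell. In each case two boundary elements $A,B$ that form a standard basis of $\pi_1(P)$ are represented by loops at a vertex which use each edge at most twice. So $d(x,Ax),d(x,Bx)\leq2K_P$ for some $x$.

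This bounds $L_P$, and it bounds $D_e$ because $\gamma_e$ is conjugate to a word of bounded length in $A$ and $B$. The free semigroup on $A,B$ gives $h\geq\log2/(2K_P)$, and then $h\leq m$ gives $K_P\geq c$. Finally, $\gamma_e$ is non-trivial, and its homology class in $P$ shows that it is not peripheral. Hence $2D_e\geq K_P$.
\end{proof}

\begin{lem}\label{width}
With $A=A_e$ and $B=B_e$,
\[2\Delta_e+l(A)+l(B)\leq2D_e\leq2\Delta_e+k\,l(A)+k\,l(B)+C.\]
\end{lem}

\begin{proof}
Let $\gamma=\gamma_e$, and let $x\in\Nc_A$ and $y\in\Nc_B$ realize $\Delta_e$. Then $d(x,\gamma x)\leq d(x,A^kx)+2\Delta_e+d(y,B^{-k}y)$. Lemma \ref{collar} gives the upper bound.

By (C4), a geodesic cuts the closed disc into closed half-discs $U_A$ and $U_B$ whose interiors contain the closures of $\Nc_A$ and $\Nc_B$. By (C2), $A^{\pm k}U_B$ lies in the interior of $U_A$, and $B^{\pm k}U_A$ lies in the interior of $U_B$. So the attracting point of $\gamma$ is in $A^kU_B$, and its repelling point is in $U_B$.

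The axis of $\gamma$ thus stays on one side of the axis of $A$ and has $A$-span at least $k-m$. By (C2) it meets $\Nc_A$ in a chord of $A$-span at least $k-3m=1$. By (C3) this chord has length at least $l(A)$. The same argument for $\gamma^{-1}=B^kA^{-k}$ gives a chord of $\Nc_B$ of length at least $l(B)$.

The axis leaves $U_B$ before it meets $\Nc_A$, and enters $A^kU_B$ afterwards. So it meets $\Nc_B$, $\Nc_A$ and $\gamma\Nc_B=A^kN_B$ in this order, where $N_B=\Nc_B$. One period therefore contains the two chords and two gaps of length at least $\Delta_e$.
\end{proof}

In particular $D_e\geq l_e$. Also $W(t)\asymp\log(2+t)$ for $t\geq1$, and $l_e\geq l_P$ with equality for one of the loops. With Lemma \ref{spine} we obtain
\begin{equation}\label{size}
\max_{e\subset P}s_e\asymp\frac{\log(2+K_P/l_P)}{K_P},\qquad H\geq c/K.
\end{equation}

\begin{lem}\label{simple}
Let $A,B$ be primitive elements whose axes are distinct lifts of simple closed geodesics that are equal or disjoint. Then some pair of pants has an arc $e$ with $l_e=\sqrt{l(A)l(B)}$ and $\Delta_e\leq d(\Nc_A,\Nc_B)$. If both axes lie in the boundary of one lift $\Ptd$, then $e$ can be chosen in $P$.
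\end{lem}

\begin{proof}
Let $\Lambda$ be $\Gamma$ for the first assertion, and the stabilizer of $\Ptd$ for the second. Let $\alpha$ be a shortest segment from a collar in $\Lambda\cdot\Nc_A$ to a different collar in $\Lambda\cdot\Nc_B$. By minimality, the interior of $\alpha$ misses the collars in these two orbits.

Suppose that $\alpha$ and $X\alpha$, with $1\neq X\in\Lambda$, meet at a point $z$ that is not a common endpoint. Then $z$ is interior to both. If they were collinear they would be equal, and $X$ would have a fixed point. So they cross. Let $x$ be the nearest to $z$ of the four endpoints. By (\ref{strict}), the distance from $x$ to each endpoint of the other segment is less than the length of $\alpha$. One of these two pairs of points contradicts minimality.

So $\alpha$ projects to a simple arc, once we separate its endpoints if they coincide. This arc is essential because $\alpha$ joins different lifts. This proves the second assertion. For the first, cut $S$ along the one or two geodesics. Take a regular neighborhood of the arc together with the boundary components that it meets. This is a pair of pants. It is incompressible, because the arc is essential and no component of the cut surface is an annulus.
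\end{proof}

\section{Arcs in the shear-triangle parameterization}\label{coordinates}

In this section $\rho$ is in $Hit_n(S)$ and $l=l_\rho$. We use three standard facts \cite{Lab,FG}. There is a continuous equivariant flag curve $p\mapsto(p^1\subset\dots\subset p^{n-1})$ on $\partial\Hb$. Any three distinct points have generic flags, with positive triple ratios. The eigenvalues of each $\rho(X)$ are real and have the same sign. We write $X$ also for the lift of $\rho(X)$ to $SL(n,\R)$ with positive eigenvalues.

\subsection{Shear and triangle invariants}

Let $A,B,C$ be boundary elements of a pair of pants $P$, with $BAC=1$ and with $P$ on the left of each. Let $a,b,c$ be their repelling points, and put $c'=Ac=B^{-1}c$. The ideal triangles $abc$ and $abc'$ lie on opposite sides of $ab$, and their images fill $P$.

For distinct points $p,q$, a basis is \emph{adapted to $(p,q)$} if $p^i=\langle e_1,\dots,e_i\rangle$ and $q^i=\langle e_n,\dots,e_{n-i+1}\rangle$ for all $i$. For a third point $r$, with $r^i=\langle r_1,\dots,r_i\rangle$, and for $x+y+z=n$, put
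\[[x,y,z]=\det(e_1,\dots,e_x,e_n,\dots,e_{n-y+1},r_1,\dots,r_z).\]
The triple ratios, for $x,y,z\geq1$, are
\[T_{x,y,z}(p,q,r)=\frac{[x,y-1,z+1]\,[x+1,y,z-1]\,[x-1,y+1,z]}{[x,y+1,z-1]\,[x-1,y,z+1]\,[x+1,y-1,z]}.\]
Let $v$ and $v'$ span $c^1$ and $(c')^1$, written in a basis adapted to $(a,b)$. With the conventions of \cite{Z2}, the triangle invariants and the shear invariants of $ab$ are
\begin{gather*}
\tau_{(x,y,z)}=-\log T_{x,y,z}(a,b,c),\qquad\tau'_{(x,y,z)}=\log T_{x,y,z}(a,b,c'),\\
\sigma_{(i,n-i,0)}=\log\Big(-\frac{v_i\,v'_{i+1}}{v_{i+1}\,v'_i}\Big).
\end{gather*}
Relabelling $(A,B,C)$ as $(B,C,A)$ replaces each index $(x,y,z)$ by $(z,x,y)$; this defines the other shear invariants. The internal parameters are all the $\tau_{(x,y,z)}$, together with the $\tau'_{(x,y,z)}$ and $\sigma_{(x,y,0)}$ for $x>1$. By \cite[Section 3.6]{Z2}, every shear and triangle invariant of $P$ is a linear function of the internal parameters and the boundary invariants of $P$. So each is $O(I_P+L_P)$.

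\begin{definition}\label{tropical}
For $1\leq i\leq n-1$ and $0\leq z\leq n-i-1$, let
\begin{align*}
\alpha_{i,z}&=\sum_{j=1}^z\tau_{(i,n-i-j,j)},&\alpha'_{i,z}&=-\sigma_{(i,n-i,0)}-\sum_{j=1}^z\tau'_{(i,n-i-j,j)},\\
\beta'_{i,z}&=\sum_{j=1}^z\tau'_{(n-i-j,i,j)},&\beta_{i,z}&=-\sigma_{(n-i,i,0)}-\sum_{j=1}^z\tau_{(n-i-j,i,j)}.
\end{align*}
For the seam from $A$ to $B$ and the loop at $C$, define
\begin{align*}
\Ds_{AB}&=\sum_{i=1}^{n-1}\Big(\sigma_{(i,n-i,0)}+\max_z\{\alpha_{i,z},\alpha'_{i,z}\}+\max_z\{\beta_{n-i,z},\beta'_{n-i,z}\}\Big),\\
\Ds_{CC}&=\Ds_{BC}+\Ds_{CA}-\Ds_{AB}+\max_{\mathbf z}\sum_{i}\alpha'_{i,z_i}+\max_{\mathbf z}\sum_{i}\beta_{i,z_i}.
\end{align*}
Here $\mathbf z$ ranges over the integer sequences $n-2\geq z_1>z_2>\dots>z_j\geq0$, including the empty one. The functions for the other four arcs are obtained by cyclic relabelling.
\end{definition}

\begin{prop}\label{explicit}
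For every arc $e$ of $P$ we have $D_e=\Ds_e+O(1+L_P)$. Moreover $K_P\asymp R_P$.
\end{prop}

In the rest of this section, $\approx$ means equality up to $O(1+L_P)$.

\subsection{Unipotent matrices}

Fix a basis adapted to $(p,q)$ and a third point $r$. For $0\leq z\leq n-i$, let $\psi_{i,z}$ be the linear form with kernel $p^{i-1}+q^{n-i-z}+r^z$ and with $\psi_{i,z}(e_i)=1$. Thus $\psi_{i,0}$ is the $i$-th coordinate. The difference $\psi_{i,z+1}-\psi_{i,z}$ vanishes on the kernel of $\psi_{i+1,z}$. Evaluating at $r_{z+1}$, we find
\[\psi_{i,z+1}=\psi_{i,z}+t_{i,z}(r)\,\psi_{i+1,z},\qquad t_{i,z}(r)=\frac{[i-1,y,z+1]\,[i+1,y-1,z]}{[i,y,z]\,[i,y-1,z+1]},\]
where $y=n-i-z$. If $v$ spans $r^1$, then
\begin{equation}\label{ratios}
t_{i,0}(r)=-\frac{v_i}{v_{i+1}},\qquad\frac{t_{i,z}(r)}{t_{i,z-1}(r)}=\frac1{T_{i,y,z}(p,q,r)}.
\end{equation}
So the sign of $t_{i,z}(r)$ depends only on $i$ and on the side of $pq$ containing $r$.

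Let $\Psi(r)$ be the matrix with rows $\psi_{i,n-i}$. It is upper triangular and unipotent, and it maps the flag of $r$ to the flag of $q$. The recursion gives
\begin{equation}\label{paths}
\Psi(r)_{ij}=\sum_{n-i>z_i>\dots>z_{j-1}\geq0}\ \prod_{s=i}^{j-1}t_{s,z_s}(r).
\end{equation}
Put $U_i(r)=\Psi(r)_{i,i+1}=\sum_zt_{i,z}(r)$ and $U_i(q)=0$. Then $|\Psi(r)_{ij}|\leq\prod_{s=i}^{j-1}|U_s(r)|$.

The number $U_i(r)$ is characterized by $e_{i+1}-U_i(r)e_i\in p^{i-1}+r^{n-i}$. Hence a triangular change of basis with diagonal entries $d_1,\dots,d_n$ changes $U_i$ by an affine map with slope $d_{i+1}/d_i$. Since $U_i(r)\neq U_i(q)$ and $q$ is arbitrary, $U_i$ is injective. So it is monotone on $\partial\Hb\setminus\{p\}$.

Exchanging $p$ with $q$ and reversing the basis gives numbers $\bar t_{i,z}(r)$ and a matrix $\bar\Psi(r)$. In the original basis $\bar\Psi(r)$ is lower triangular, with entries $V_i(r):=\bar\Psi(r)_{i+1,i}=\sum_z\bar t_{n-i,z}(r)$. By (\ref{ratios}), $t_{i,0}(r)\,\bar t_{n-i,0}(r)=1$. Therefore
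\begin{equation}\label{UV}
U_i(r)V_i(r)\geq1.
\end{equation}

\subsection{Proof of Proposition \ref{explicit}}

Let $(p,q)$ be one of the pairs $(a,b)$, $(a,c')$, $(b,c)$, $(c,c')$. They represent the three seams and the loop at $C$. Let $e$ be the corresponding arc, and let $X=A_e$ and $Y=B_e$ fix $p$ and $q$. Put
\[u_i=\log|U_i(Xq)-U_i(q)|,\qquad\bar u_i=\log|V_i(Yp)-V_i(p)|.\]
The function $U_i$ is monotone, and $X$ acts on its values by an affine map with slope $e^{O(L_P)}$. So $u_i$ changes by $O(1+L_P)$ if $q$ is replaced by any point between $X^{-1}q$ and $Xq$. The same holds for $\bar u_i$.

\emph{Step 1: $D_e\approx\sum_i(u_i+\bar u_i)$.} By our choice of orientations, $X^{-1}q$ and $Yp$ lie on the same side of $pq$. Choose the signs of the basis vectors so that all $t_{i,z}$ and $\bar t_{i,z}$ are positive on that side. Then $X$ and $Y^{-1}$ are the non-negative matrices $\Psi(X^{-1}q)$ and $\bar\Psi(Yp)$, multiplied on the left by positive diagonal matrices with entries $e^{O(L_P)}$.

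It follows that $\log X_{ii}\approx0$, that $\log X_{i,i+1}\approx u_i$, and that $\log X_{ij}\leq u_i+\dots+u_{j-1}+O(1+L_P)$. Since $k\geq n-1$, we get $\log(X^k)_{ij}\approx u_i+\dots+u_{j-1}$ for all $i\leq j$. The same reasoning applies to $Y^{-k}$, so
\[\log\tr(X^kY^{-k})\approx\max_{i\leq j}\sum_{s=i}^{j-1}(u_s+\bar u_s).\]

There is a point $r$ that lies both between $q$ and $X^{-1}q$ and between $p$ and $Yp$. For a seam it is the third vertex of the adjacent ideal triangle, and for $(c,c')$ it is $a$ or $b$. Monotonicity and (\ref{UV}) give $u_s+\bar u_s\geq-O(1+L_P)$. So the maximum is $\approx\sum_s(u_s+\bar u_s)$. As the eigenvalues have one sign, the left side is $\lambda_1(\gamma_e)+O(1)$. Working on the other side of $pq$ with $X^{-1}$ and $Y^{-1}$ gives the same estimate for $\lambda_1(\gamma_e^{-1})$. This completes Step 1.

\emph{Step 2: seams.} Take $(p,q)=(a,b)$. Since $Ac=c'=B^{-1}c$,
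\[u_i+\bar u_i\approx\log\big(|U_i(c)-U_i(c')|\cdot|V_i(c)-V_i(c')|\big).\]
By (\ref{ratios}) we have $|t_{i,0}(c)\,\bar t_{n-i,0}(c')|=\exp\sigma_{(i,n-i,0)}$, and
\begin{equation}\label{exps}
\frac{t_{i,z}(c)}{t_{i,0}(c)}=e^{\alpha_{i,z}},\quad\frac{t_{i,z}(c')}{t_{i,0}(c)}=-e^{\alpha'_{i,z}},\quad\frac{\bar t_{i,z}(c')}{\bar t_{i,0}(c')}=e^{\beta'_{i,z}},\quad\frac{\bar t_{i,z}(c)}{\bar t_{i,0}(c')}=-e^{\beta_{i,z}}.
\end{equation}
Each of the two differences is thus a sum of terms of one sign. Replacing it by its largest term gives $D_e\approx\Ds_{AB}$.

\emph{Step 3: loops.} In a basis adapted to $(p,q)$, the endomorphism $E_p$ has a single non-zero entry $\theta$, in position $(1,n)$. Likewise $E_q$ has a single entry $\bar\theta$, and $\langle p,q\rangle=|\theta\bar\theta|$. A triangular change of basis multiplies both $|\theta|$ and $\exp\sum_iu_i$ by $|d_n/d_1|$. So $w(p)=\sum_iu_i-\log|\theta|$ does not depend on the basis. Up to $O(1+L_P)$, it does not depend on which of our pairs is used either. Step 1 now reads $D_e\approx\log\langle p,q\rangle+w(p)+w(q)$. For the loop $e$ at $C$, this gives
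\[D_e+\Ds_{AB}-\Ds_{CA}-\Ds_{BC}\approx\log\frac{\langle c,c'\rangle\langle a,b\rangle}{\langle a,c'\rangle\langle b,c\rangle}.\]

Write $p^*$ for a form with kernel $p^{n-1}$, and use a basis adapted to $(a,b)$. The last ratio is the absolute value of
\[\frac{c'^*(v)\,b^*(e_1)}{c'^*(e_1)\,b^*(v)}\cdot\frac{c^*(v')\,a^*(e_n)}{c^*(e_n)\,a^*(v')}.\]
The first factor is $\sum_j\Psi(c')_{1j}\,v_j/v_1$. By (\ref{ratios}), (\ref{paths}) and (\ref{exps}), it equals $\sum_{\mathbf z}\exp\sum_i\alpha'_{i,z_i}$. Exchanging $(a,c)$ with $(b,c')$ shows that the second factor is $\sum_{\mathbf z}\exp\sum_i\beta_{i,z_i}$. Hence $D_e\approx\Ds_{CC}$.

\emph{Step 4: $K_P\asymp R_P$.} We have $K_P\leq2\Ds_{AB}+O(1+L_P)=O(R_P)$. For the converse, note that $\alpha_{i,0}=\beta'_{n-i,0}=0$ and $\alpha'_{i,0}=\beta_{n-i,0}=-\sigma_{(i,n-i,0)}$. So the $i$-th summand of $\Ds_{AB}$ is at least as large as each of
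\[|\sigma_{(i,n-i,0)}|,\quad\alpha_{i,z},\quad\alpha'_{i,z},\quad\beta_{n-i,z},\quad\beta'_{n-i,z}.\]
In particular the summands are non-negative, and all these numbers are at most $\Ds_{AB}$.

Suppose that the triangle invariants with third index less than $z$ are $O(\Ds_{AB})$. The bounds on $\alpha_{x,z}$ and $\beta_{y,z}$ then bound $\tau_{(x,y,z)}$ from above and below. The bounds on $\beta'_{y,z}$ and $\alpha'_{x,z}$ do the same for $\tau'_{(x,y,z)}$. By induction $I_P=O(\Ds_{AB})$. Lemma \ref{spine} and Step 2 now give $R_P=O(K_P)$.\qed

\section{Bounds for the entropy}\label{entropy}

We return to an arbitrary $m$-tame current.

\subsection{Lower bound}

\begin{prop}\label{lower}
For every arc $e$ we have $\min\{1,s_e\}\leq h+Ch^2$.
\end{prop}

\begin{proof}
Let $A=A_e$ and $B=B_e$, and let $x\in\Nc_A$ be a point at distance $\Delta_e$ from $\Nc_B$. Lemmas \ref{collar} and \ref{width} give, for $i,j\geq1$,
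\[d(x,A^iB^jx)\leq2D_e+(i-1)l(A)+(j-1)l(B)+C\log(2i)+C\log(2j).\]
The elements $A^iB^j$ freely generate a semigroup. So $\sum_{i,j}e^{-hd(x,A^iB^jx)}\leq1$, since otherwise the Poincar\'e series would diverge at some $s>h$. Hence
\[e^{-2hD_e}Z_AZ_B\leq1,\qquad\text{where }Z_A=\sum_{i\geq1}e^{-h(i-1)l(A)}(2i)^{-Ch}.\]

The weights $e^{-h(i-1)l(A)}$ have total mass $M=(1-e^{-hl(A)})^{-1}\geq1/(hl(A))$, and the mean of $i$ for these weights is also $M$. By Jensen's inequality, $Z_A\geq M(2M)^{-Ch}$.

We may assume that $Ch\leq1/2$ and $h<s_e$. Then
\[hD_e+Ch\log2\geq(1-Ch)\log\frac1{hl_e}\geq(1-Ch)\,s_eD_e.\]
Divide by $D_e$, and use $1/D_e=O(h)$ from Lemma \ref{spine}.
\end{proof}

\subsection{Short loops}

Call a segment $[x,y]$ \emph{minimizing} if $d(x,y)\leq d(x,Xy)$ for all $X\in\Gamma$. Such a segment projects injectively to $S$. Following Gromov \cite{Gro}, define a \emph{short basis} $X_1,\dots,X_q$ at a point $o$ as follows. The element $X_j$ minimizes $d(o,X_jo)$ outside $\langle X_1,\dots,X_{j-1}\rangle$, and we stop when $\Gamma$ is generated. By (1) of Lemma \ref{collar}, $X_1$ is primitive.

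\begin{lem}\label{basis}
Each segment $[o,X_jo]$ is the union of two minimizing segments. These segments project to simple loops that meet only at the base point.
\end{lem}

\begin{proof}
Let $z$ be an interior point of $[o,X_jo]$, say with $d(z,o)\leq d(z,X_jo)$. Suppose that $d(z,Yo)\leq d(z,o)$ for some $Y\neq1,X_j$. By (\ref{strict}), both $d(o,Yo)$ and $d(Yo,X_jo)$ are less than $d(o,X_jo)$. Then $Y$ and $Y^{-1}X_j$ lie in $\langle X_1,\dots,X_{j-1}\rangle$, which is impossible.

So every point of $\Gamma o$ nearest to $z$ is an endpoint of the segment. This proves the first claim, and shows that $z\notin\Gamma o$. If two translates of these segments share an interior point, they therefore share an endpoint, and so they are equal.
\end{proof}

Put $\kappa=K/4$.

\begin{lem}\label{margulis}
If $d(x,Xx)<\kappa$ and $d(x,Yx)<\kappa$, then $X$ and $Y$ commute.
\end{lem}

\begin{proof}
Otherwise the first two elements $X_1,X_2$ of a short basis at $x$ move $x$ by less than $\kappa$. They do not commute, so they generate a free group of rank two. By Lemma \ref{basis}, a regular neighborhood of the two loops is an incompressible pair of pants or one-holed torus. In the first case the commutator of $X_1$ and $X_2$ is non-peripheral. In the second, $X_1X_2X_1X_2^{-1}$ is non-peripheral in the pair of pants obtained by cutting along $X_1$. Either curve has length less than $4\kappa=K$, a contradiction.
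\end{proof}

\begin{lem}\label{tiles}
There are a set $\Omega\subset\Hb$ that meets each $\Gamma$-orbit exactly once and a set $F\subset\Gamma$ with $|F|\leq C$, such that every path that starts in $\Omega$ and consists of at most two minimizing segments ends in $F\Omega$.
\end{lem}

\begin{proof}
Let $\alpha,\beta\subset S$ be the images of two minimizing segments. Suppose that $x,y\in\alpha\cap\beta$ and that $x$ is interior to $\alpha$. The subarcs of $\alpha$ and $\beta$ from $x$ to $y$ have equal length. If they were different, exchanging them would give a path with the endpoints and length of $\alpha$ and with a corner at $x$. By (\ref{strict}) this contradicts minimality. So $\alpha\cap\beta$ has at most two components.

Let $G$ be the union of the $q$ loops of a short basis at $o$. They generate $\Gamma$, so they cut $S$ into polygons, and Euler's formula gives $q\leq6g-3$. The lifted polygons tile $\Hb$. Each tile has boundedly many vertices and meets boundedly many tiles. By Lemma \ref{basis} and the first paragraph, the image of a minimizing segment meets $G$ in at most $4q$ points or subarcs. So the segment splits into boundedly many pieces, each inside one tile.

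Choose $\Omega$ in the union of the tiles at $o$. Let $F$ consist of the $X$ for which $Xo$ is joined to $o$ by a chain of at most $C'$ tiles, with $C'$ a large constant.
\end{proof}

\subsection{Upper bound}

Let $C_1=16(1+2m)$. In this subsection we fix a number $s_0$ with $C_1/K\leq s_0\leq1$. Call a primitive element $A$, and its collar, \emph{short} if $l(A)\leq1/s_0$. Let $l_*$ be the least length of a primitive element that is not short.

\begin{prop}\label{upper}
Let $b\geq1$. Suppose that
\begin{equation}\label{hyp}
e^{-s_0d(\Nc_A,\Nc_B)}\leq b\,s_0\sqrt{l(A)l(B)}
\end{equation}
for all short $A,B$ with distinct axes. Then
\[h\leq s_0+C_b\frac{\log(2+K/l_*)}{K},\]
where $C_b$ depends only on $b$, $m$ and $g$.
\end{prop}

Put $\eta=1/s_0+2m$, so that $s_0\eta\leq1+2m$ and $\eta\leq\kappa/4$. By (3) of Lemma \ref{collar}, a short element moves each point of its collar by at most $\eta$. Lemma \ref{margulis} then shows that distinct short collars are at distance at least $\kappa/4$. In particular the short elements represent at most $3g-3$ disjoint simple closed curves.

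Call a segment \emph{unwound} if, for every short $A$, it has $A$-span at most $m$, and its endpoints lie on one side of the axis of $A$ and outside the interior of $\Nc_A$. By (C2), a segment that misses the interiors of all short collars is unwound. So is a chord of a short collar $\Nc_A$ that has $A$-span at most $1$ and both ends on one boundary line.

\begin{lem}\label{step}
There is $Q$ with $2\leq Q\leq C(1+K/l_*)$ such that the unwound segments of length less than $\kappa/2$ that start in $\Omega$ all end in a union of $Q$ translates of $\Omega$.
\end{lem}

\begin{proof}
Let $[x,y]$ be such a segment. Write $y=Xy'$ with $[x,y']$ minimizing. Then $y'\in F\Omega$ and $d(x,Xx)\leq2d(x,y)<\kappa$. Let $A$ be the first element of a short basis at $x$. Lemmas \ref{basis} and \ref{tiles} give $A\in F$, and Lemma \ref{margulis} gives $X=A^i$ for some $i$.

If $A$ is not short, then $|i|\leq\kappa/l_*$. If $A$ is short, then $x$ and $y'$ lie on one side of its axis and outside the interior of $\Nc_A$. The segment $[x,y']$ is disjoint from its translates, so its part inside $\Nc_A$ has $A$-span less than $1$, by (C3). By (C2) its whole $A$-span is at most $2m+1$. Hence $|i|\leq3m+1$.

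In both cases $y\in A^iF\Omega$ with $A\in F$ and $|i|\leq3m+1+K/l_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
If there are no short elements, every segment is unwound. Lemma \ref{step} then gives $h\leq2\log Q/\kappa$, as required.

Otherwise, mark one $\langle A\rangle$-orbit on each boundary line of each short collar $\Nc_A$, in a $\Gamma$-invariant way. Each translate of $\Omega$ contains at most $6g$ marked points. Say that $x$ \emph{rounds to} a marked point $z$ if they lie on one boundary line of a short collar $\Nc_A$ and $|\pi_A(x)-\pi_A(z)|\leq1$. Then $d(x,z)\leq\eta$. We define two kernels on the marked points.

\emph{Winding.} For marked points $z,z'$ on the same collar $\Nc_A$, let
\[\mathsf w(z,z')=e^{2+4m}\,s_0l(A)\,e^{-s_0d(z,z')}.\]
At most $2(1+2t/l(A))$ such points $z'$ are within distance $t$ of $z$. Since $s_0l(A)\leq1$, it follows that $\sum_{z'}\mathsf w(z,z')\leq C_2$ for a constant $C_2$.

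\emph{Crossing.} For marked points $z,z'$ on different collars, consider the segments that miss the interiors of all short collars and whose endpoints round to $z$ and $z'$. Let $t(z,z')\in[\kappa/4,\infty]$ be the infimum of their lengths.

Let $i\geq1$. If $t(z,z')<(i+1)\kappa/4$, then $z$ is joined to $z'$ by at most $3+(i+1)/2\leq4i$ unwound segments of length less than $\kappa/2$. By Lemma \ref{step}, for given $z$ there are at most $6gQ^{4i}$ such $z'$. Put
\[\varepsilon=\frac{C_b'\log Q}{\kappa},\qquad\mathsf c(z,z')=b\,e^{-\varepsilon t(z,z')}.\]
If the constant $C_b'$ is large enough, then
\[\sum_{z'}\mathsf c(z,z')\leq6gb\sum_{i\geq1}Q^{4i-C_b'i/4}\leq\frac1{2C_2}.\]

Fix a marked point $p$ and let $X\in\Gamma$. The segment $[p,Xp]$ meets short collars $\Nc_{A_0},\dots,\Nc_{A_r}$, in this order, in possibly degenerate segments $[x_j,y_j]$. Round $x_j$ and $y_j$ to marked points $z_j$ and $z_j'$, with $z_0=p$ and $z'_r=Xp$. This sequence of marked points determines $X$. Let $s=s_0+\varepsilon$. By the triangle inequality and by (\ref{hyp}),
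\[e^{-sd(x_j,y_j)}\leq\frac{\mathsf w(z_j,z'_j)}{s_0l(A_j)},\qquad e^{-sd(y_j,x_{j+1})}\leq s_0\sqrt{l(A_j)l(A_{j+1})}\;\mathsf c(z'_j,z_{j+1}).\]
Multiply these inequalities. As $l(A_r)=l(A_0)$, we get
\[e^{-sd(p,Xp)}\leq\frac1{s_0l(A_0)}\prod_{j=0}^r\mathsf w(z_j,z'_j)\prod_{j=0}^{r-1}\mathsf c(z'_j,z_{j+1}).\]
The sum of the right side over all sequences is at most $(s_0l(A_0))^{-1}\sum_rC_22^{-r}$, which is finite. So $h\leq s_0+\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{global}}

\begin{thm}\label{current formula}
For every $m$-tame current, $h\asymp H$ and
\[h=H+O\Big(H^2+\frac{\log(2+HK)}K\Big).\]
\end{thm}

\begin{proof}
Let $s_0=H+C_1/K$. By (\ref{size}), $s_0\asymp H$. If $s_0>1$, then $H\geq c$ and $h\leq m=O(H^2)$.

Suppose that $s_0\leq1$. Then $s_e\leq s_0$ for all $e$. Given short $A,B$ with distinct axes, take $e$ from Lemma \ref{simple}. Since $s_0l(A)$ and $s_0l(B)$ are at most $1$, Lemma \ref{width} gives
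\[s_0\,d(\Nc_A,\Nc_B)\geq s_0D_e-C\geq s_eD_e-C=-\log(s_el_e)-C\geq-\log(s_0l_e)-C.\]
So (\ref{hyp}) holds with $b=e^C$. Also $K/l_*\leq s_0K=O(HK)$. By Proposition \ref{upper}, $h\leq H+O(\log(2+HK)/K)$.

In both cases $h=O(H)$, because $HK\geq c$. Proposition \ref{lower} gives $H\leq h+Ch^2$. Hence $H=O(h)$ and $h\geq H-O(H^2)$.
\end{proof}

Theorem \ref{global} follows from this theorem, Propositions \ref{tame} and \ref{explicit}, and (\ref{size}).

\section{Degeneration along sequences}\label{degeneration}

\subsection{A fixed pants decomposition}

In this section $P$ ranges over the pairs of pants of $\Pc$, and $e$ over their arcs. Put
\[\delta=\max_P\frac{1+L_P}{K_P},\qquad K_\Pc=\min_PK_P,\qquad H_\Pc=\min\{1,\max_es_e\}.\]

\begin{prop}\label{fixed}
There is $\delta_0>0$ such that every $m$-tame current with $\delta\leq\delta_0$ satisfies $K_\Pc/4\leq\Theta\leq K\leq K_\Pc$, $h\asymp H_\Pc$, and
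\[h=H_\Pc+O\Big(\delta H_\Pc+H_\Pc^2+\frac{\log(2+H_\Pc K)}{K}\Big).\]
If also $H_\Pc\max_PL_P\leq\delta_0$, then the last error term can be replaced by $1/K$.
\end{prop}

\begin{proof}
Call two distinct collars \emph{adjacent} if their axes lie in the boundary of one lift $\Ptd$. For adjacent $\Nc_A$ and $\Nc_B$, Lemmas \ref{simple}, \ref{width} and \ref{spine} give an arc $e$ of $P$ with $l_e=\sqrt{l(A)l(B)}$ and
\begin{equation}\label{adjacent}
d(\Nc_A,\Nc_B)\geq D_e-C(1+L_P)\geq(1-C'\delta)D_e\geq K_P/4.
\end{equation}

A closed geodesic that is not a multiple of a curve of $\Pc$ is either non-peripheral in some $P$, or crosses a curve of $\Pc$. In the second case one period of it contains a segment joining adjacent collars. So $\Theta\geq K_\Pc/4$. A non-peripheral curve in a pair of pants is never a multiple of a simple curve, so $\Theta\leq K\leq K_\Pc$. By (\ref{size}) it follows that $H_\Pc\geq c/K$.

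Let $s_0=(1+C_3\delta)H_\Pc+C_1/K$, where $C_3$ is chosen below and $C_3\delta_0\leq1$. Then $s_0\asymp H_\Pc$. If $s_0>1$, then $h=O(H_\Pc^2)$ as before. So assume $s_0\leq1$, and let $u(A)=\max\{0,-\log(s_0l(A))\}$. This vanishes unless $A$ is short. We claim that adjacent collars satisfy
\begin{equation}\label{claim}
s_0\,d(\Nc_A,\Nc_B)\geq\tfrac12\big(u(A)+u(B)\big).
\end{equation}

If $A$ and $B$ are both short, then (\ref{adjacent}) gives
\[H_\Pc\,d(\Nc_A,\Nc_B)\geq(1-C'\delta)s_eD_e\geq(1-C'\delta)\cdot\tfrac12\big(u(A)+u(B)\big).\]
If only $A$ is short, apply this to the adjacent collars $\Nc_A$ and $B\Nc_A$. By Lemma \ref{collar} and (\ref{adjacent}),
\[d(\Nc_A,B\Nc_A)\leq2d(\Nc_A,\Nc_B)+l(B)+2m\leq(2+C\delta)\,d(\Nc_A,\Nc_B).\]
Hence $H_\Pc\,d(\Nc_A,\Nc_B)\geq(1-C''\delta)u(A)/2$. The claim follows for a suitable $C_3$.

Short elements have length at most $K/C_1<\Theta$, so they represent curves of $\Pc$. A segment between two short collars passes through a chain of collars of $\Pc$ in which consecutive members are adjacent. Since $u\geq0$, summing (\ref{claim}) along the chain gives (\ref{hyp}) with $b=1$. So Proposition \ref{upper} applies.

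We always have $K/l_*\leq s_0K=O(H_\Pc K)$. Under the extra hypothesis every curve of $\Pc$ is short, so $l_*\geq\Theta\geq K/4$. This proves the upper bounds for $h$, including $h=O(H_\Pc)$. The lower bounds follow from Proposition \ref{lower}.
\end{proof}

\begin{cor}\label{bounded}
Let $J\subset(0,\infty)$ be compact. For $m$-tame currents that give the curves of $\Pc$ lengths in $J$, and for which $D=\min_eD_e$ is large enough,
\[h=\frac{\log D-\log\log D+O_J(1)}{D}.\]
\end{cor}

\begin{proof}
By Lemma \ref{spine}, $\delta=O_J(1/D)$. So Proposition \ref{fixed} applies, and $K\asymp D$. The number $s_e$ is decreasing in both $D_e$ and $l_e$. Hence $H_\Pc$ lies between $W(D/\max J)/D$ and $W(D/\min J)/D$. The second part of Proposition \ref{fixed} now gives $h=H_\Pc+O_J(1/D)$. Finally, $W(t)=\log t-\log\log t+O(1)$ for large $t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{explicit}, the hypothesis gives $K_P\asymp I_P$ and $\delta=O(\epsilon)$. Choose $\epsilon$ so small that $\delta\leq\delta_0$ and $\epsilon\leq1/2$. Then (1) follows from Proposition \ref{fixed}, and (2) follows from that proposition and (\ref{size}).

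In (3) we have $\delta\to0$, and $H_\Pc\to0$ by (2). Applying (\ref{size}) to a pair of pants that realizes $K_\Pc$ shows that $H_\Pc K\to\infty$. So $\htop\sim H_\Pc$, by Proposition \ref{fixed}. For each arc, $D_e/l_e\to\infty$, and $D_e\sim\Ds_e$ by Proposition \ref{explicit}. Hence $s_e\sim\log(\Ds_e/l_e)/\Ds_e$, which proves (3).

In (4), Proposition \ref{explicit} gives $D=\Ds+O_J(1)$, and Corollary \ref{bounded} finishes the proof.\qed

\subsection{Proof of Corollary \ref{exponent}}

For $\varphi\in\mathfrak a^*$, let $h^\varphi$ be the entropy of the length function $\varphi\circ\lambda\circ\rho$. By work of Quint and Sambarino, the set $\mathcal D=\{\varphi:0<h^\varphi\leq1\}$ is convex, and $h_M$ is the least norm of an element of $\mathcal D$ \cite[Section 1.1]{PS}.

Let $\omega_j=\lambda_1+\dots+\lambda_j$. Let $\Phi$ be the set of unit vectors in $\mathfrak a^*$ that are non-negative combinations of the forms $\omega_j+\omega_{n-j}$. Replacing a form by its dominant Weyl translate preserves its norm, and does not decrease its values on the Weyl chamber. So this operation maps $\mathcal D$ into itself. The same is true of averaging a form with its image under the opposition involution, and that does not increase the norm. Hence $h_M=\min_{\varphi\in\Phi}h^\varphi$.

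The form $\omega_j+\omega_{n-j}$ gives the length function of $\bigwedge^j\rho$, whose current is $4^n$-tame by Proposition \ref{tame}. So each $\varphi\in\Phi$ gives the length function of a $4^n$-tame current, multiplied by a factor $\asymp1$. This length function is uniformly comparable to $l_\rho$. By Corollary \ref{bounded},
\[h^\varphi=\frac{\log D_\varphi-\log\log D_\varphi+O_J(1)}{D_\varphi},\qquad D_\varphi=\min_e\varphi(v_e),\]
uniformly in $\varphi$, and all the $D_\varphi$ are comparable.

Clearly $D_\varphi\leq\Delta$. The point of the convex hull of the $v_e$ nearest to $0$ lies in the Weyl chamber and is fixed by the opposition involution. The unit form dual to it therefore lies in $\Phi$, and has $D_\varphi=\Delta$. Taking the minimum of $h^\varphi$ over $\Phi$ proves the corollary.\qed

\begin{thebibliography}{99}

\bibitem{BGLPW} J. Beyrer, O. Guichard, F. Labourie, B. Pozzetti and A. Wienhard, \emph{Positivity, cross-ratios, photons, and the Collar Lemma}, arXiv:2409.06294.

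\bibitem{BD} F. Bonahon and G. Dreyer, \emph{Parameterizing Hitchin components}, Duke Math. J. \textbf{163} (2014).

\bibitem{BIPP} M. Burger, A. Iozzi, A. Parreau and M. B. Pozzetti, \emph{Currents, systoles, and compactifications of character varieties}, arXiv:1902.07680.

\bibitem{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006).

\bibitem{GS} A. Goncharov and L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. \textbf{202} (2015).

\bibitem{Gro} M. Gromov, \emph{Almost flat manifolds}, J. Differential Geom. \textbf{13} (1978).

\bibitem{HS} Y. Huang and Z. Sun, \emph{McShane identities for higher Teichm\"uller theory and the Goncharov--Shen potential}, Mem. Amer. Math. Soc. (2023).

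\bibitem{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006).

\bibitem{LL} J. Lejtreger and J. Lema, \emph{On separated families of Anosov representations}, arXiv:2604.18994.

\bibitem{MZ} G. Martone and T. Zhang, \emph{Positively ratioed representations}, Comment. Math. Helv. \textbf{94} (2019), arXiv:1609.01245.

\bibitem{PS} R. Potrie and A. Sambarino, \emph{Eigenvalues and entropy of a Hitchin representation}, Invent. Math. \textbf{209} (2017), arXiv:1411.5405.

\bibitem{Sab} S. Sabourau, \emph{Entropy and systoles on surfaces}, Ergodic Theory Dynam. Systems \textbf{26} (2006).

\bibitem{Z1} T. Zhang, \emph{The degeneration of convex $\mathbb{RP}^2$ structures on surfaces}, arXiv:1312.2452.

\bibitem{Z2} T. Zhang, \emph{Degeneration of Hitchin representations along internal sequences}, Geom. Funct. Anal. \textbf{25} (2015), arXiv:1409.2163.

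\end{thebibliography}

\end{document}
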